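\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\Wb}{\overline{W^s}}
\numberwithin{equation}{section}

\begin{document}

\title[The basin boundary of a model for the secant map]{On the boundary of the basin of attraction of a model for the secant map in odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The map $T_d(x,y)=(y-(x+y)^d,\,y-2(x+y)^d)$ models the secant method near a critical three-cycle. For $d$ odd, Fontich, Garijo and Jarque proved that the boundary of the basin of attraction of the origin contains the stable manifold $W^s$ of a two-cycle. We determine this boundary for every odd $d\ge3$. It equals the closure of $W^s$ if and only if $d\ne5$. For $d=5$ it contains, in addition, exactly the stable set of an explicit parabolic four-cycle. For $d\neq7$ we also prove that the boundary has zero area, that all orbits outside the closure of the basin escape, and that the bounded orbits in the closure of $W^s$ form a hyperbolic set conjugate to an explicit subshift of finite type.
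\end{abstract}

\maketitle

\section{Introduction}

A root-finding algorithm is a dynamical system, and its reliability depends on the seeds whose orbits fail to reach a root. The secant method applied to a real polynomial $p$ is generated by
\[
S(x,y)=\Big(y,\;y-p(y)\frac{x-y}{p(x)-p(y)}\Big).
\]
If $p'(\alpha)=0$ and $p(\alpha)p''(\alpha)\neq0$, the extension of $S$ to infinity has the critical three-cycle $(\alpha,\alpha)\mapsto(\alpha,\infty)\mapsto(\infty,\alpha)$, which attracts an open set of seeds \cite{BF,GJ}. To study this set when $\deg p=d+1$, Fontich, Garijo and Jarque \cite{FGJa} introduced a truncation of $S^3$,
\[
T_{a,d}(x,y)=\big(y-a(x+y)^d,\;y-2a(x+y)^d\big),\qquad a\ne0 .
\]

Their main theorem distinguishes three cases. If $d$ is even, the basin of the origin is a closed disk bounded by the stable manifold of the origin. If $d$ is odd and $a<0$, the basin is that stable manifold. In the third case, $d$ odd and $a>0$, the boundary of the basin is not identified. This is the case treated here.

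A rescaling reduces it to $a=1$. So we fix an odd $d\ge3$ and write $T=T_{1,d}$, which is a homeomorphism of $\R^2$. We set
\[
\A=\{z\mid T^n(z)\to(0,0)\},\qquad \E=\{z\mid \|T^n(z)\|\to\infty\},
\]
and we denote by $W^s$ the stable manifold of the hyperbolic two-cycle $\{(0,1),(0,-1)\}$. By \cite[Theorem A(b)]{FGJa}, $\A$ is open, simply connected and unbounded, and
\begin{equation}\label{eq:FGJ}
W^s\subset\partial\A .
\end{equation}
In \cite{FGJb} the same authors found transversal homoclinic points of the two-cycle and deduced that $\partial\A$ contains a Cantor set with shift dynamics. Both results exhibit subsets of $\partial\A$. They leave open whether $W^s$ is dense in $\partial\A$, how large $\partial\A$ is, and whether $T$ has other attractors.

The answer to the first question depends on $d$. Let
\begin{equation}\label{eq:C}
a_*=\sqrt{\frac{5+\sqrt5}{10}},\qquad b_*=\sqrt{\frac{5-\sqrt5}{10}},\qquad
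\C=\big\{\pm(a_*^5,\,a_*-a_*^5),\ \pm(b_*^5,\,b_*-b_*^5)\big\}.
\end{equation}
For $d=5$ the set $\C$ is a four-cycle of $T$. We write $W^s(\C)$ for the set of points whose orbits converge to it.

\begin{thmA}
Let $d\ge3$ be odd.
\begin{enumerate}
\item[(a)] If $d\neq5$, then $\partial\A=\Wb$.
\item[(b)] If $d=5$, then $\partial\A$ is the disjoint union of $\Wb$ and $W^s(\C)$. In particular, $W^s$ is not dense in $\partial\A$.
\item[(c)] In all cases $\partial\E=\Wb$.
\end{enumerate}
\end{thmA}

Our second theorem describes all forward orbits. Put
\[
m_3=4,\qquad m_5=3,\qquad m_d=2\quad(d\ge7).
\]
Let $\Sigma_m$ be the subshift of finite type formed by the sequences $(\sigma_n,\omega_n)_{n\in\Z}$ in $\{+,-\}\times\{0,\mathrm i,\mathrm o\}$ which obey two rules:
\begin{itemize}
\item $\sigma_{n+1}=-\sigma_n$ if $\omega_n=0$, and $\sigma_{n+1}=\sigma_n$ otherwise;
\item any two non-zero symbols $\omega_n$ are separated by at least $m-1$ zeros.
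\end{itemize}
Let $\Lambda$ be the set of points of $\Wb$ whose full orbit is bounded.

\begin{thmB}
Let $d\ge3$ be odd, $d\neq7$, and let $m=m_d$.
\begin{enumerate}
\item[(a)] The plane is the disjoint union of $\A$, $\partial\A$ and $\E$, and $\partial\A$ has zero area.
\item[(b)] $\Lambda$ is a hyperbolic Cantor set and $T|_\Lambda$ is conjugate to the shift on $\Sigma_m$. Its topological entropy is $\log\lambda$, where $\lambda>1$ solves $\lambda^m-\lambda^{m-1}=2$. In particular, the entropy is $\log2$ for every odd $d\ge9$.
\item[(c)] Every orbit in $\Wb$ is forward asymptotic to an orbit in $\Lambda$. The only periodic orbits outside $\Lambda$ are the origin and, for $d=5$, the cycle $\C$.
\end{enumerate}
\end{thmB}

We stress two limitations. For $d=7$ our estimates control only part of the bounded orbits. This is enough for Theorem A, but we do not know whether $T$ is hyperbolic on $\Lambda$ or whether Theorem B(a) holds in that degree. Also, as in \cite{FGJa}, the results concern the model and not the secant map itself.

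The proofs rewrite $T$ as a scalar recurrence and cut its solutions into blocks of constant sign. Several of the tools are classical. The coding is in the spirit of the work on the H\'enon map in \cite{DN,SDM}. Orbits with a given code are obtained by stretching along paths, as in \cite{PZ}, and hyperbolicity comes from the cone criterion \cite{KH}. For $d=7$ we use accessible boundary points, whose role for basins is explained in \cite{AY}. From \cite{FGJa} we need only \eqref{eq:FGJ} and the openness of $\A$. The numerical inequalities below can be checked by evaluating explicit functions at the stated points.

The paper is organized as follows. Section \ref{sec:prelim} introduces the recurrence and proves Theorem A(c). Section \ref{sec:blocks} studies the blocks. Theorems A(a) and A(b) are proved in Sections \ref{sec:Aa} and \ref{sec:Ab}, and Theorem B in Section \ref{sec:B}.

\section{Preliminaries and the escaping set}\label{sec:prelim}

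Given an orbit $(x_n,y_n)=T^n(x_0,y_0)$, put $t_n=(-1)^n(x_n+y_n)$. A direct computation gives
\begin{equation}\label{eq:rec}
t_{n+1}=\phi(t_n)-t_{n-1}^d,\qquad \phi(t)=3t^d-t .
\end{equation}
Since $2y_0=3t_0^d-t_1$, the pair $(t_0,t_1)$ is a global polynomial coordinate system. We identify points with solutions of \eqref{eq:rec}. The sets $\A$ and $W^s$ correspond to $t_n\to0$ and $t_n\to\pm1$, respectively. We freely shift the index and change the global sign of a solution. The map $T^{-1}$ is smooth off the line $\{x=y\}$ and sends that line to a line, so preimages of null sets are null. In particular, $W^s$ is null.

Let $c=3^{-1/(d-1)}$ be the positive zero of $\phi$, and let $\psi:[0,\infty)\to[c,\infty)$ be the inverse of $\phi|_{[c,\infty)}$. It is increasing and concave, with $\psi'\le1/(d-1)$ and $\psi(2)=1$. For $t\ge c$, an inequality $\psi(v)\ge t$ is checked through $\phi(t)\le v$.

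Using \eqref{eq:rec} twice we get
\begin{equation}\label{eq:g}
-t_{n+1}=g(t_n)+\tfrac13\big(t_{n-1}+t_{n-2}^d\big),\qquad g(t)=\tfrac43t-3t^d .
\end{equation}
The function $g$ is odd, and concave on $[0,\infty)$. Set $\bar b=0.7$ if $d=3$ and $\bar b=3^{-1/d}$ if $d\ge5$. Then $\bar\beta:=\bar b^{\,d}$ equals $0.343$ and $1/3$, respectively. We claim that
\begin{equation}\label{eq:bbar}
g(b)+\tfrac23<c\qquad\text{for } b\ge\bar b .
\end{equation}
Indeed, $g$ decreases on $[\bar b,\infty)$. For $d=3$ we have $g(\bar b)+\frac23=0.571<c$. For $d\ge5$ we have $g(\bar b)+\frac23=\frac43\bar b-\frac13\le\bar b^{4/3}<\bar b^{\,d/(d-1)}=c$.

\begin{lemma}\label{lem:esc}
The following statements hold.
\begin{enumerate}
\item[(a)] If $|t_n|>1$ and $|t_n|\ge|t_{n-1}|$, then all $t_k$ with $k\ge n$ have the same sign and $|t_k|\to\infty$. The set $\E$ is open, and solutions outside $\E$ are forward bounded.
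\item[(b)] Outside $\E$, $|t_n|\le1$ implies $|t_{n+1}|\le1$. Outside $\E\cup W^s$, we have $|t_n|<1$ for all large $n$.
\item[(c)] A solution outside $\E$ which is eventually positive tends to $1$.
\item[(d)] A solution which is bounded on $\Z$ satisfies $|t_n|\le1$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $t_n>1$ and $t_n\ge|t_{n-1}|$, then $t_{n+1}\ge2t_n^d-t_n>t_n$. This gives (a) and the first part of (b).

Consider a solution outside $\E$. If $|t_n|>1$ for all $n\ge0$, then $|t_n|$ decreases to some $\ell\ge1$ with $3\ell^d\le2\ell+\ell^d$. So $\ell=1$, and \eqref{eq:rec} forces the sign to be eventually constant. Hence the solution is in $W^s$. Otherwise $|t_n|\le1$ eventually. In that range $t_n=\pm1$ forces $t_{n-1}=t_n$, so the solution is constant. This proves (b).

In (c) we may assume $0<t_n\le1$. Then $\phi(t_n)=t_{n+1}+t_{n-1}^d>0$, so $t_n>c$. Hence $\ell=\liminf t_n$ satisfies $\phi(\ell)\ge\ell+\ell^d$, that is, $\ell\ge1$.

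In (d), $M=\sup|t_n|$ satisfies $3M^d\le2M+M^d$.
\end{proof}

\begin{lemma}\label{lem:V}
Let $V_n=|t_n|+|t_{n-1}|^d$ and $r=2^{-1/(d-1)}>2/3$. If $V_n<r$ for some $n$, the solution is in $\A$. This happens, in particular, if $t_n=0$ and $|t_{n-1}|,|t_{n-2}|\le1$.
\end{lemma}

\begin{proof}
With $s=|t_n|$ we have
\[
V_{n+1}\le V_n-\big(s-|\phi(s)|-s^d\big)=V_n-\min\{2s^d,\,2s-4s^d\}.
\]
The minimum is positive for $0<s<r$, and $s\le V_n$. So once $V_n<r$, the sequence $V_n$ is non-increasing and $t_n\to0$. If $t_n=0$, then $3t_{n-1}^d=t_{n-1}+t_{n-2}^d$, which gives $V_n\le2/3$.
\end{proof}

\begin{proof}[Proof of Theorem A(c)]
Let $t_n\to1$, with $t_n>c$ for $n\ge N$. Take any solution $\tilde t$ with $\tilde t_N=t_N$ and $\tilde t_{N+1}>t_{N+1}$, and put $\delta_n=\tilde t_n^{\,d}-t_n^d$. As long as $\tilde t_n\ge t_n$ we have $\tilde t_n-t_n\le\delta_n$, because $dc^{d-1}\ge1$. Induction then gives
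\[
\delta_{n+1}\ge\tilde t_{n+1}-t_{n+1}\ge2\delta_n-\delta_{n-1},\qquad n>N .
\]
Thus $\delta_n\to\infty$ and $\tilde t$ escapes. This proves $\Wb\subset\partial\E$.

Conversely, any disk centred on $\partial\E$ contains a segment lying in $\E$ except for one endpoint $w\notin\E$. It is enough to prove $w\in W^s$. Suppose not. After shifting the index and shortening the segment, $|t_0|,|t_1|<1$ on all of it.

No point of the segment is in $\A$, since $\A$ is open. Therefore no term $t_n$ with $n\ge2$ vanishes on it: by Lemma \ref{lem:esc}(a) the earlier terms would lie in $[-1,1]$, and Lemma \ref{lem:V} would apply. So each of these terms has constant sign along the segment. The signs are eventually independent of $n$, since this is so at the escaping points. Lemma \ref{lem:esc}(c) gives $w\in W^s$, a contradiction.
\end{proof}

A \emph{block} of a solution is a maximal run of consecutive terms of the same sign, possibly infinite. Its \emph{entries} are the absolute values of these terms. An entry which is neither first nor last is \emph{interior}.

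We consider solutions indexed by $\Z$, and solutions indexed by $n\ge0$ with $t_0t_1<0$. In the second case the blocks are those of $(t_n)_{n\ge1}$, and $|t_0|$ also counts as a last entry. Such a solution is \emph{regular} if no term vanishes, all blocks have length at least $2$, all last entries lie in $(0,\bar b]$, and all other entries lie in $[c,1]$.

\begin{lemma}\label{lem:reg}
Consider a solution outside $\A\cup\E$ with $|t_0|\le1$. Then $t_n\ne0$ for $n\ge2$, and $(t_k)_{k\ge n}$ is regular whenever $n\ge2$ and $t_nt_{n+1}<0$. A solution outside $\A$ which is bounded on $\Z$ is regular.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:esc} and \ref{lem:V} we have $|t_k|\le1$, $V_k\ge r$, and $t_k\neq0$ in the stated range.

If $t_{k-1},t_{k+1}<0<t_k$, then $V_{k+1}\le t_k-2t_k^d$. This is less than $r$, because it is non-positive for $t_k\ge r$. So there are no blocks of length one.

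An interior entry $t$ has $\phi(t)>0$, so $t>c$. Now let $t_k=-b<0<a=t_{k+1}$. By \eqref{eq:rec}, $3b^d\le2-a$. Hence
\[
\tfrac23<V_{k+2}=4a^d-a+b^d\le4a^d-\tfrac43a+\tfrac23,
\]
which gives $a>c$. Finally, \eqref{eq:g} gives $c<a\le g(b)+\frac23$, so $b<\bar b$ by \eqref{eq:bbar}.
\end{proof}

Consequently, \emph{every point outside $\A\cup\E\cup W^s$ has an iterate which is regular and has infinitely many blocks.}

\section{The blocks of a regular solution}\label{sec:blocks}

In this section we find which blocks occur, and then show that the list of blocks determines a solution with exponential precision.

For a positive block $t_1,\dots,t_j$ we write $a=t_1$, $b=t_j$, $\beta=-t_0^d$, $a^+=-t_{j+1}$ and $e^+=-t_{j+2}$. Thus $a^+$ and $e^+$ are the first two entries of the next block. By \eqref{eq:rec} and \eqref{eq:g},
\begin{equation}\label{eq:block}
\begin{gathered}
\phi(a)=t_2-\beta,\qquad \phi(t_i)=t_{i+1}+t_{i-1}^d,\qquad e^+=\phi(a^+)+b^d,\\
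a^+=b-3b^d+t_{j-1}^d=g(b)+\tfrac13\big(t_{j-1}+t_{j-2}^d\big).
\end{gathered}
\end{equation}
For $j=2$ the last formula reads $a^+=g(b)+\frac13(a-\beta)$.

\begin{lemma}\label{lem:short}
Consider a regular solution.
\begin{enumerate}
\item[(a)] If $d=3$, all blocks have length at least $4$. First entries are at least $0.74$ and interior entries are at least $0.82$.
\item[(b)] If $d=5$, interior entries are at least $0.81$, and a block of length $2$ is followed by a block of length $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $0.577<c<0.578$, $\psi(1)<0.852$, and $g<0.343$ on $[0,1]$.

\emph{Blocks of length $2$.} For such a block $a\le\psi(1)$. So $a^+<0.343+0.284<0.63$ and $e^+<0.121+0.343<c$. The next block must then have length $2$. The first entry after it is less than $0.343+0.21<c$, which is impossible.

\emph{Lower bounds.} Let $E\ge c$ be a lower bound for all interior entries. By the previous step, every $e^+$ is interior. So $a^+=\psi(e^+-b^3)\ge\psi(E)-b^3/2$, and a penultimate entry $t$ satisfies
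\[
t^3=a^+-b+3b^3\ge\psi(E)-\big(b-\tfrac52b^3\big)\ge\psi(E)-0.244 .
\]
Any other interior entry satisfies $\phi(t)\ge E+c^3$. Since $\psi(c)\ge0.76$, we may improve $E=c$ to $E=0.8$. Since $\psi(0.8)\ge0.81$, we may improve it again to $E=0.82$.

It follows that first entries are at least $\psi(0.477)\ge0.74$. Also, the second entry of a block of length at least $4$ is at least $\psi(0.82+0.74^3)>0.88$.

\emph{Blocks of length $3$.} Let the entries be $a,e,b$. The tangent line to $\phi$ at $5/6$ gives, for $t\ge0$,
\[
t\le\tfrac4{21}\phi(t)+\tfrac{125}{189},\qquad t^3\le\tfrac{25}{63}\phi(t)+\tfrac{125}{567}.
\]
Since $\phi(e)=b+a^3$ and $\phi(a)=e-\beta$, we get
\[
\phi(e)\le b+\tfrac{25}{63}\big(\tfrac4{21}\phi(e)+\tfrac{125}{189}-\beta\big)+\tfrac{125}{567}.
\]
Hence $\phi(e)\le1.082\,b+0.5225-0.429\,\beta$, then $e^3\le0.43\,b+0.428-0.17\,\beta$, and finally
\[
a^+\le1.43\,b-3b^3+0.428-0.17\,\beta .
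\]
On the other hand, $\psi(0.82)\ge0.817$, $\psi(0.477)\ge0.74$ and the concavity of $\psi$ give $a^+\ge0.817-0.225\,b^3$. If the next block has length at least $4$, then $\psi(0.88)\ge0.828$ and $\psi(0.537)\ge0.754$ give $a^+\ge0.828-0.225\,b^3$. Therefore
\[
1.43\,b-2.775\,b^3\ge0.389+0.17\,\beta,
\]
and $0.389$ can be replaced by $0.4$ if the next block has length at least $4$.

The left side is always less than $0.3952$, and it is less than $0.382$ for $b\le0.35$. So every block of length $3$ has $\beta<0.037$ and $b^3>0.042$, and is followed by a block of length $3$. But the value of $\beta$ for that next block is $b^3$, a contradiction.

(b) Interior entries are at least $\psi(c^5)\ge\psi(0.253)\ge0.81$. Take a block of length $2$.

If $b\le0.65$, then $a\le\psi(0.65)<0.874$ and $g(b)<0.5825$. So $a^+<0.874$ and $e^+<0.656+0.117$.

If $b\ge0.65$, then $a\le\psi(1)<0.92$ and $g(b)<0.519$. So $a^+<0.83$ and $e^+<0.352+0.334$.

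In both cases $e^+<0.81$, so $e^+$ is a last entry.
\end{proof}

The next lemma keeps last entries away from the region where $T$ folds. Define $b_-,b_+>0$ by
\[
d\,b_-^{d-1}=\tfrac13,\qquad d\,b_+^{d-1}=\tfrac34 .
\]
Put $G=[b_-,b_+]$ if $d\ne7$ and $G=[0.57,0.64]$ if $d=7$. In all cases $b_-\in G$.

\begin{lemma}\label{lem:gap}
Let $m=m_d$. Consider any solution with $t_0\ge-\bar b$, $t_1,\dots,t_{m-1}\in[c,1]$ and $b:=t_m\in G$. If $d=7$, assume also $t_0\ge-0.64$. Then $a^+:=-t_{m+1}>\psi(1-b^d)$, and hence $-t_{m+2}>1$.
\end{lemma}

\begin{proof}
We use $a^+=g(b)+\frac13(t_{m-1}+t_{m-2}^d)$. By concavity, the minimum of $g$ on $G$ is attained at an endpoint.

\emph{Case $d\ge9$.} The second summand is at least $(c-\frac13)/3>0.179$. The numbers $g(b_-)=b_-(\frac43-\frac1d)$ and $g(b_+)=b_+(\frac43-\frac9{4d})$ increase with $d$. They exceed $0.794$ for $d=9$ and $0.86$ for $d=11$. So $a^+>0.97>\psi(1)$ for $d=9$, and $a^+>1$ for $d\ge11$.

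\emph{Case $d=7$.} We have $a^+>0.701+(0.832-0.044)/3>0.96>\psi(1)$.

\emph{Case $d=5$.} Here $b>0.5$, $g(b)>0.549$ and $t_1^5>0.253$. So $t_2>\psi(0.75)>0.88$ and $a^+>0.92>\psi(1)$.

\emph{Case $d=3$.} Here $G=[\frac13,\frac12]$, and
\[
\phi(t_1)\ge t_2-0.343,\qquad\phi(t_2)=t_3+t_1^3,\qquad\phi(t_3)\ge\tfrac13+t_2^3 .
\]
Starting from $t_1,t_2\ge c$ we obtain, in this order,
\begin{gather*}
t_3\ge0.75,\quad t_2\ge0.84,\quad t_1\ge0.74,\quad t_3\ge0.83,\\
t_2\ge0.89,\quad t_1\ge0.757,\quad t_3\ge0.858,\quad t_2\ge0.9 .
\end{gather*}
Hence
\[
a^++0.18\,b^3\ge g(b)+0.18\,b^3+\tfrac13\big(\psi(b+0.729)+0.729\big).
\]
The right side is concave in $b$. It exceeds $0.853$ at both ends of $G$, because $\psi(1.062)\ge0.862$ and $\psi(1.229)\ge0.89$. Finally, $\psi(1)<0.852$ and $\psi'(1)>0.18$, so $\psi(1-b^3)<0.852-0.18\,b^3<a^+$.
\end{proof}

For $d\ne7$, we call a regular solution \emph{admissible} if all its blocks have length at least $m_d$. For $d=7$, we call it admissible if all its finite blocks have length $2$ and all its last entries are at most $0.64$.

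By Lemma \ref{lem:gap}, each block of an admissible solution which has a last entry $b$ is either \emph{inner} ($b<b_-$) or \emph{outer} ($b>b_+$). For $d=7$ it is always inner. The \emph{itinerary} is the list of the lengths and types of the blocks. An \emph{admissible itinerary} is any list of lengths and types allowed by the conditions above, either infinite or ended by an infinite block.

\begin{lemma}\label{lem:real}
Let $0<b_0\le\bar b$, with $b_0\le0.64$ if $d=7$. Every admissible itinerary is realized by an admissible solution with $t_0=-b_0$.
\end{lemma}

\begin{proof}
We use $t_1$ as a parameter. Call a compact parameter interval $J$ \emph{full at time $n$} if, up to a global sign, $t_n\in[-\bar b,0)$ and $t_{n+1}\in[c,1]$ on $J$, and $t_{n+2}(J)=[\bar\beta,1]$. For $d=7$ we also require $|t_n|\le0.64$. The interval $[\psi(\bar\beta-b_0^d),\psi(1-b_0^d)]$ is full at time $0$.

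Let $J$ be full at time $n$, and prescribe a block of length $j$ and its type. Suppose that $t_{i-1}\in[c,1]$ on an interval which $t_i$ maps onto $[c,1]$. Then $t_{i+1}$ is negative where $t_i=c$, and is at least $1$ where $t_i=1$. So its range contains $[0,1]$.

Passing to successive subintervals, we can therefore arrange that $t_{n+1},\dots,t_{n+j-1}\in[c,1]$ and that the range of $b=t_{n+j}$ is exactly
\[
[b_-,\bar b]\ \ \text{(outer)},\qquad[0,b_-]\ \ \text{(inner, $j\ge3$)},\qquad[\tfrac13,b_-]\ \ \text{(inner, $j=2$)} .
\]
Where $b=b_-$, Lemma \ref{lem:gap} gives $a^+>\psi(1-b^d)$. At the other end of the range we have $a^+<\psi(\bar\beta-b^d)$:
\begin{itemize}
\item for $b=\bar b$, by \eqref{eq:bbar};
\item for $b=0$, because $a^+\le\frac23<\psi(\bar\beta)$;
\item for $b=\frac13$ and $j=2$, because $d\ge7$ and $a^+\le\frac79<c$.
\end{itemize}
So there is a subinterval on which $a^+$ stays between $\psi(\bar\beta-b^d)$ and $\psi(1-b^d)$ and attains both bounds. On it $b\ne0$, and it is full at time $n+j$.

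We repeat this for each block. For an infinite block we continue the first part of the construction forever. Any point in the intersection of the resulting nested compact intervals has the required itinerary.
\end{proof}

We now compare two admissible solutions $t,\tilde t$ along a stretch where their signs and itineraries agree. Put
\[
\xi_n=t_n-\tilde t_n,\qquad\eta_n=t_{n-1}^d-\tilde t_{n-1}^{\,d},\qquad X_n=2|\xi_n|,\qquad Y_n=|\eta_n| .
\]
By the mean value theorem,
\begin{equation}\label{eq:lin}
\xi_{n+1}=(3D_n-1)\xi_n-\eta_n,\qquad\eta_{n+1}=D_n\xi_n,
\end{equation}
where $D_n=d\,\theta_n^{d-1}$ and $\theta_n$ lies between $t_n$ and $\tilde t_n$.

At last entries, $D_n\le1/3$ or $D_n\ge3/4$. At the other entries $D_n\ge d/3$. Together with Lemma \ref{lem:short}, this shows that $D_n\ge3/2$ at all first entries and $D_n\ge2$ at all interior and penultimate entries.

We cut the blocks into \emph{steps}. The last two entries of a block form a double step, and every other entry is a single step.

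\begin{lemma}\label{lem:hyp}
If a step starts at time $n$ and the next one at time $n'$, then
\[
\max\{X_n,Y_{n'}\}\le\tfrac67\max\{X_{n'},Y_n\}.
\]
Consequently:
\begin{enumerate}
\item[(a)] If $X_n\ge Y_n$, then $X_{n'}\ge Y_{n'}$ and $X_{n'}\ge\frac76X_n$.
\item[(b)] If $Y_{n'}\ge X_{n'}$, then $Y_n\ge X_n$ and $Y_{n'}\le\frac67Y_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=\max\{X_{n'},Y_n\}$, $q=1/(3D_n-1)$ and $\rho=D_nq$. By \eqref{eq:lin},
\[
\xi_n=q(\xi_{n+1}+\eta_n),\qquad \eta_{n+1}=\rho(\xi_{n+1}+\eta_n).
\]
In a single step $q\le2/7$ and $\rho\le3/7$. So $X_n\le\frac67M$ and $Y_{n+1}\le\frac9{14}M$.

In a double step $q\le1/5$ and $1/3<\rho\le2/5$. Put $\kappa=3D_{n+1}-1$. Solving \eqref{eq:lin} gives
\[
\xi_n=q\,\frac{\xi_{n+2}+\kappa\eta_n}{\kappa-\rho},\qquad
\eta_{n+2}=\frac{\kappa+1}3\cdot\frac{\xi_{n+2}+\rho\eta_n}{\kappa-\rho}.
\]
Therefore
\[
X_n\le\frac{1+2|\kappa|}{5|\kappa-\rho|}\,M,\qquad
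Y_{n+2}\le\frac{(\kappa+1)(\frac12+\rho)}{3|\kappa-\rho|}\,M .
\]
For an inner block $-1\le\kappa\le0$, and the two factors are at most $3/5$ and $5/6$. For an outer block $\kappa\ge5/4$, and they are at most $14/17$ and $27/34$. All four numbers are less than $6/7$. Statements (a) and (b) follow directly.
\end{proof}

\begin{proposition}\label{prop:adm}
Every admissible solution lies in $\Wb$. If $d\ne7$, the admissible solutions form a null set.
\end{proposition}

\begin{proof}
Solutions ending in an infinite block are in $W^s$ by Lemma \ref{lem:esc}(c). So let $t$ have infinitely many blocks. Lemma \ref{lem:real} provides $\tilde t\in W^s$ with $\tilde t_0=t_0$, whose itinerary consists of the first $k$ blocks of $t$ followed by an infinite block. Since $Y_1=0$, Lemma \ref{lem:hyp}(a) gives $|t_1-\tilde t_1|\le(6/7)^k$. Hence $t\in\Wb$.

Now let $d\ne7$, and compare two admissible solutions with the same $t_0$ and the same first $k$ blocks. By Lemma \ref{lem:hyp}(a), $|\eta_n|\le2|\xi_n|$ at the start of each step. By \eqref{eq:lin}, a single step then multiplies $|\xi|$ by at least $3D_n-3$.

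For a double step we use $\xi_{n+2}=\kappa\big((3D_n-1)\xi_n-\eta_n\big)-D_n\xi_n$. The factor is at least $D_n$ for an inner block and at least $(11D_n-15)/4$ for an outer one. So a block of length $j$ multiplies $|\xi|$ by at least
\[
L_j=\tfrac{21}8\,3^{j-3}\quad(d=3),\qquad L_j=\tfrac72\,3^{j-3}\quad(d=5),\qquad L_j=3\cdot6^{j-2}\quad(d\ge9).
\]
The sum $\sum_{j\ge m_d}2/L_j$ equals $8/21$, $6/7$ and $4/5$, respectively.

At the start of block $k+1$ we have $|\xi|\le1$, and there are two types for each length. Thus, for fixed $t_0$, the values of $t_1$ giving admissible solutions with infinitely many blocks are covered by intervals of total length at most $(6/7)^k$, for every $k$. The admissible solutions form a Borel set, and Fubini's theorem finishes the proof.
\end{proof}

\section{Proof of Theorem A(a): The case $d\ne5$}\label{sec:Aa}

By \eqref{eq:FGJ} we only need to prove $\partial\A\subset\Wb$. Note that $\partial\A$ is disjoint from the open sets $\A$ and $\E$.

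If $d=3$ or $d\ge9$, every regular solution is admissible; for $d=3$ this is Lemma \ref{lem:short}(a). So Lemma \ref{lem:reg} and Proposition \ref{prop:adm} give
\begin{equation}\label{eq:all}
\R^2\setminus(\A\cup\E)=\Wb=\partial\A .
\end{equation}

For $d=7$ we argue differently. Any disk centred on $\partial\A$ contains a segment $\gamma$ lying in $\A$ except for one endpoint $w\in\partial\A$. Such points $w$ are thus dense in $\partial\A$. By Proposition \ref{prop:adm}, the following lemma completes the proof.

\begin{lemma}
Let $d=7$ and let $w$ be as above. Then either $w\in W^s$ or some iterate of $w$ is admissible.
\end{lemma}

\begin{proof}
Assume $w\notin W^s$. By Lemma \ref{lem:esc}(b) and compactness, there is $N$ such that $|t_n|\le1$ on all of $\gamma$ for $n\ge N$. We also take $N$ so large that $|t_n|<c$ for $n\ge N$ at the other endpoint of $\gamma$.

The solution of $w$ is eventually regular, with infinitely many blocks. We claim that all its late blocks have second entry less than $0.64$. Since $0.64<c$, these blocks then have length $2$, and the lemma follows.

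Suppose on the contrary that, for some $n\ge N+2$, the solution of $w$ has $t_n<0$, $t_{n+1}\ge c$ and $t_{n+2}\ge0.64$. We regard
\[
\beta=-t_n^7,\quad a=t_{n+1},\quad b=t_{n+2},\quad a^+=-t_{n+3},\quad e^+=-t_{n+4}
\]
as functions on $\gamma$. They satisfy \eqref{eq:block} with $j=2$.

Move along $\gamma$ from $w$ until $a=c$ for the first time. On this piece \eqref{eq:g} gives $c\le a\le g(-t_n)+\frac23$. Since $c>\frac23$, and by \eqref{eq:bbar}, $-t_n$ never equals $0$ or $\bar b$. Hence $0<\beta<1/3$ throughout. At the end of the piece, $b=\beta<1/3$. So there is a smaller piece on which the range of $b$ is exactly $[1/3,0.64]$.

Where $b=1/3$ we have $a^+\le7/9<c$. Where $b=0.64$ we have $a\ge\psi(0.306)>0.875$, so
\[
a^+>0.721+\tfrac13(0.875-0.334)>0.9,\qquad e^+>\phi(0.9)+0.64^7>0.57 .
\]
Move from such a point until $a^+=c$ for the first time. There $e^+=b^7<0.044$. On the way we meet a point with $b\le0.64$, $a^+\in[c,1]$ and $e^+=0.57$. Lemma \ref{lem:gap}, applied to the three terms $-b,a^+,e^+$, gives $|t_{n+6}|>1$. This contradicts the choice of $N$.
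\end{proof}

\section{Proof of Theorem A(b): The case $d=5$}\label{sec:Ab}

Throughout this section $d=5$. By Lemma \ref{lem:short}(b), a regular solution either is admissible or has only blocks of length $2$ from some time on. We first show that solutions of the second kind converge to $\C$, and then that they form a null set.

Consider a regular solution whose blocks all have length $2$. Denote their entries by $(a_k,b_k)$, $k\ge1$, and put $b_0=|t_0|$. By \eqref{eq:block},
\begin{equation}\label{eq:two}
b_k=\phi(a_k)+b_{k-1}^5,\qquad a_{k+1}=b_k-3b_k^5+a_k^5 .
\end{equation}
Let $\tau=(1+\sqrt5)/2$. The numbers in \eqref{eq:C} satisfy
\[
a_*=\tau b_*,\qquad5a_*^4=\tau^2,\qquad5b_*^4=\tau^{-2}.
\]
Using $\tau^2=\tau+1$ one checks that $(a_*,b_*)$ is a constant solution of \eqref{eq:two}. The corresponding solution $a_*,b_*,-a_*,-b_*,\dots$ of \eqref{eq:rec} gives the cycle $\C$.

Put $\mu=\tau^{-3}=\sqrt5-2$ and
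\[
H_k=a_k-\mu b_{k-1}^5,\qquad P(a)=(1-\mu)a-(1-3\mu)a^5,\qquad Q(b)=(1+\mu)b-(3+\mu)b^5 .
\]
From \eqref{eq:two} we obtain
\begin{equation}\label{eq:H}
H_{k+1}-H_k=Q(b_k)-P(a_k).
\end{equation}
In particular, $P(a_*)=Q(b_*)$. The value of $\mu$ is chosen so that also $P'(a_*)=Q'(b_*)=0$.

\begin{lemma}\label{lem:conv}
We have $(a_k,b_k)\to(a_*,b_*)$, and $b_k\le b_*$ for all large $k$.
\end{lemma}

\begin{proof}
Let $u_k=b_k-b_*$. We use the identity
\[
s^5-s_*^5-5s_*^4(s-s_*)=(s-s_*)^2\big(s^3+2s^2s_*+3ss_*^2+4s_*^3\big).
\]
Since $4(3+\mu)b_*^3>1.8$ and $10(1-3\mu)<3$, it gives
\[
Q(b_*)-Q(b_k)\ge1.8\,u_k^2,\qquad P(a_*)-P(a_k)\le3(a_k-a_*)^2 .
\]
We have $\phi'\ge4$ on $[c,1]$, and $|b^5-b_*^5|\le1.06\,|b-b_*|$ for $b\in[0,\bar b]$. So \eqref{eq:two} gives $4|a_k-a_*|\le|u_k|+1.06\,|u_{k-1}|$. Then \eqref{eq:H} yields
\[
H_k-H_{k+1}\ge1.4\,u_k^2-0.43\,u_{k-1}^2 .
\]
The sequence $H_k$ is bounded, so $\sum u_k^2<\infty$. This proves the convergence.

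Let $H_*=a_*-\mu b_*^5$. Summing the last inequality from $k$ to infinity gives $H_k-H_*\ge-0.43\,u_{k-1}^2$. Put $\delta=b_{k-1}^5-b_*^5$. The function $\phi$ is convex, $\phi'(a_*)=\tau^4$, and $1+\mu\tau^4=\tau^2$. Therefore
\begin{align*}
u_k&\ge\tau^4(a_k-a_*)+\delta=\tau^4(H_k-H_*)+\tau^2\delta\\
&\ge u_{k-1}+\Big(\frac2{b_*}-2.95\Big)u_{k-1}^2+O(|u_{k-1}|^3).
\end{align*}
Since $2/b_*>3.8$, the sequence $u_k$ is eventually non-decreasing. It tends to $0$, so it is eventually non-positive.
\end{proof}

\begin{lemma}\label{lem:null}
The set $W^s(\C)$ is null.
\end{lemma}

\begin{proof}
Every point of $W^s(\C)$ has an iterate which is regular and has only blocks of length $2$. By Lemma \ref{lem:conv} we may also assume $b_k\le b_*$ for all $k\ge0$. By Fubini's theorem, it suffices to show that there is at most one such solution for each $t_0$.

Suppose there are two, and let $\Delta$ denote differences between them, with $\Delta b_0=0$ and $\Delta a_1>0$. Assume inductively that $\Delta b_{k-1}\ge0$ and $\Delta H_k>0$. Then $\Delta a_k>0$.

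Let $(a,\beta)$ run along the segment joining the two values of $(a_k,b_{k-1}^5)$, with $a$ as the parameter, and put $b=\phi(a)+\beta$. Then $db/da\ge4$, $0<b\le b_*$ and $\beta\le b_*^5$. In particular $Q'(b)\ge0$, and
\[
\frac{d}{da}\big(Q(b)-P(a)\big)\ge4Q'(b)-P'(a).
\]
The right side is non-negative. This is clear if $a\ge a_*$, because then $P'(a)\le0$. If $a<a_*$, then $b_*-b\ge4(a_*-a)$, while
\[
Q'(b)=5(3+\mu)(b_*^4-b^4)\ge2(b_*-b),\qquad P'(a)=5(1-3\mu)(a_*^4-a^4)\le4(a_*-a).
\]
Thus $\Delta b_k>0$ and, by \eqref{eq:H}, $\Delta H_{k+1}\ge\Delta H_k$. Hence $\Delta H_k\ge\Delta H_1>0$ for all $k$. This is impossible, since both sequences $H_k$ tend to $H_*$.
\end{proof}

\begin{proof}[Proof of Theorem A(b)]
Lemmas \ref{lem:reg}, \ref{lem:short}(b) and \ref{lem:conv} and Proposition \ref{prop:adm} show that
\begin{equation}\label{eq:five}
\R^2\setminus(\A\cup\E)=\Wb\cup W^s(\C).
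\end{equation}

A solution starting close enough to $\C$ has $|t_0|\le1$ and a block of length $2$ beginning at some time $n\ge3$. If it were in $W^s$, Lemmas \ref{lem:reg} and \ref{lem:short}(b) would force all its later blocks to have length $2$, which is absurd. Hence $\C\cap\Wb=\emptyset$. Since $\Wb$ is closed and invariant, the union in \eqref{eq:five} is disjoint.

By Theorem A(c), $\overline\E=\E\cup\Wb$. So $\A\cup W^s(\C)=\R^2\setminus\overline\E$ is open. By Lemma \ref{lem:null}, $\A$ is dense in this open set, so $W^s(\C)\subset\partial\A$. Together with \eqref{eq:FGJ} and \eqref{eq:five}, this proves the statement.
\end{proof}

\begin{remark}\rm
At points of $\C$ the matrix $DT^2$ has determinant $\tau^2\tau^{-2}=1$ and trace $10-4(\tau^2+\tau^{-2})=-2$. So $DT^4$ has the double eigenvalue $1$, and $\C$ is parabolic. The proof above shows that $W^s(\C)$ lies in the interior of $\overline\A$. Thus $d=5$ is the only odd degree for which $\A$ is not the interior of its closure.
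\end{remark}

\section{Proof of Theorem B}\label{sec:B}

Let $d\ne7$ and $m=m_d$. The decomposition in (a) follows from \eqref{eq:all}, \eqref{eq:five} and Theorem A(b). Every point of $\partial\A$ lies in $W^s$, has an admissible iterate, or (for $d=5$) lies in $W^s(\C)$. So $\partial\A$ is null by Proposition \ref{prop:adm} and Lemma \ref{lem:null}.

\smallskip
\noindent\textbf{The coding.} By Lemma \ref{lem:esc}(d), $\Lambda$ is compact. By Lemma \ref{lem:reg} and the previous sections, it consists exactly of the admissible solutions indexed by $\Z$.

To such a solution we assign $\sigma_n=\operatorname{sign}(x_n+y_n)$. We put $\omega_n=\mathrm i$ or $\omega_n=\mathrm o$ if $|t_n|$ is the last entry of an inner or an outer block, and $\omega_n=0$ otherwise. This defines a map $h:\Lambda\to\Sigma_m$ which intertwines $T$ with the shift. It is continuous, because no $t_n$ vanishes and $b_-<b_+$.

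The map $h$ is onto. Given a code and $N\ge1$, Lemma \ref{lem:real} gives an admissible solution, starting before time $-N$, which has that code on $[-N,N]$. A subsequence of these solutions converges termwise to a solution which is bounded on $\Z$. Infinitely many of its terms with $n>0$ have modulus at least $c$, so it is not in $\A$. By Lemma \ref{lem:reg} none of its terms vanishes. Hence it is admissible and has the prescribed code.

Suppose now that two admissible solutions have the same code from some time on. Their difference is bounded, so Lemma \ref{lem:hyp}(a) shows that $X_n\le Y_n$ at the start of each later step. By Lemma \ref{lem:hyp}(b), $Y$ is then multiplied by at most $6/7$ at each step. So the two solutions are forward asymptotic.

If the codes agree on all of $\Z$, the same estimate and the boundedness of $Y$ in the past give $X=Y=0$. Thus $h$ is injective, and it is a conjugacy.

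The future code of any admissible solution extends to an element of $\Sigma_m$. So the previous argument also proves the first statement of (c). The second follows from (a) and Theorem A.

\smallskip
\noindent\textbf{Hyperbolicity.} On $\Lambda$ we have $\det DT=d(x+y)^{d-1}\ne0$, and $(\xi_n,\eta_n)$ are linear coordinates on the tangent plane. In these coordinates the variational equation is \eqref{eq:lin} with $D_n=d\,t_n^{d-1}$. Hence Lemma \ref{lem:hyp} holds for tangent vectors.

The cones $\{X\ge Y\}$ are therefore strictly invariant and uniformly expanded from step to step. The same is true of the cones $\{Y\ge X\}$ in backward time. A step lasts at most two iterates, so $\Lambda$ is hyperbolic by the cone criterion \cite[Corollary 6.4.8]{KH}.

\smallskip
\noindent\textbf{Entropy.} The space $\Sigma_m$ has no isolated points, so $\Lambda$ is a Cantor set. Each word in the symbols $\omega$ carries exactly two choices of signs. The number $N_k$ of such words of length $k$ satisfies $N_k=N_{k-1}+2N_{k-m}$. Hence the entropy is $\log\lambda$, where $\lambda^m=\lambda^{m-1}+2$. For $m=2$ this gives $\lambda=2$. \qed

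\end{document}
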